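\documentclass[11pt,letterpaper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}

\newcommand{\dout}{\delta_{\mathrm{out}}}
\newcommand{\dres}{\delta_{\mathrm{res}}}
\newcommand{\dmax}{\delta_{\mathrm{max}}}

\begin{document}

\title{Budgets, Bidder Optimality, and a Tree of Bidders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Budgets make the utilities in a matching market discontinuous. D\"utting, Henzinger, and Weber showed that a modification of the Hungarian Method nevertheless computes a bidder optimal outcome, on every input and in polynomial time. We give a short proof of their theorem. We read the items of an alternating tree as the edges of a tree on the bidders. One chain of inequalities shows that if a price update overshot some envy free prices, then a non-empty set of bidders would span at least as many edges as it has members. This cannot happen in a tree. We also include a compact proof of the running time bound, so that the presentation is self-contained.
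\end{abstract}

\section{Introduction}\label{sec:intro}

A matching market sells $k$ items to $n$ bidders, each of whom wants at most one item. In sponsored search, for instance, ad slots are sold to advertisers. A mechanism has to decide who gets which item and what the items cost. Its outcome is \emph{envy free} if every bidder gets an item that he likes best at these prices, and no item is sold below its reserve price. It is \emph{bidder optimal} if, in addition, no envy free outcome is better for any bidder.

When utilities are quasi-linear, bidder optimal outcomes exist \cite{SS72} and can be found by an ascending auction \cite{DGS86} that is closely related to the Hungarian Method \cite{K55}. A budget destroys quasi-linearity, because a bidder may lose all interest in his favorite item at the moment its price reaches his limit. D\"utting, Henzinger, and Weber \cite{DHW13} allow a separate limit for every bidder-item pair. Their main theorem states that their Modified Hungarian Method computes a bidder optimal outcome on every input. They also show that it runs in time $O(n \cdot k^3)$.

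Their proof shows that the current prices $p$ never exceed the prices $p'$ of an envy free outcome. For each price update it has three parts: (1) The items of the alternating tree are shown to be \emph{strictly overdemanded}, which is a Hall-type condition on all their subsets. (2) Among these items, those minimizing $p'_j - p_j$ are selected, and three cases are ruled out. (3) For the items that are raised while still below their reserve price, a second minimizer is selected, and three more cases are ruled out.

We keep the invariant $p \le p'$ and replace all three parts by the two observations in the proof of Lemma~\ref{lem:main}. First, we compare $p'$ with the prices \emph{after} the update rather than before it. Then a single chain of inequalities covers all items, each of the three bounds on the step size is used once, and no minimizer has to be selected. Second, we regard each item of the alternating tree as an edge between two bidders. Then the only combinatorial fact needed is that a non-empty forest has fewer edges than vertices.

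Apart from \cite{DHW13}, the closest earlier argument is that of Demange, Gale, and Sotomayor \cite{DGS86} for markets without budgets. The invariant is theirs, and so is the idea of counting the items whose prices overshoot against the bidders who demand them. Their proof works with integer data, unit price increments, and a minimal overdemanded set. Ours needs none of these, and it handles budgets and reserve prices along the way. The link between trees and Hall-type conditions is also classical: Lov\'asz \cite{L70} showed that every non-empty subset of one side of a bipartite graph has more neighbors than members if and only if the graph contains a forest in which all vertices of that side have degree two. We do not use this theorem, as the mechanism hands us the forest.

Several other works treat related models. Aggarwal et al.~\cite{AMPP09} gave an earlier $O(n \cdot k^3)$ mechanism for a different notion of stability, which is bidder optimal for inputs in general position. Ashlagi, Braverman, and Hassidim \cite{ABH09} studied the auction of \cite{DGS86} with budgets, and Garg \cite{G18} derived that auction from a general lattice algorithm. Chen, Deng, and Ghosh \cite{CDG10} compute minimum competitive equilibria with budgets, when they exist, by raising the prices of the neighbors of a critical set of bidders. More general discontinuous utilities are the subject of \cite{DHW13b,DHW15}.

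In summary: (1) We give a short proof that the Modified Hungarian Method is bidder optimal, in the full model of \cite{DHW13} and with no assumption on ties. (2) We reprove its termination and running time. Here we follow the accounting of \cite{DHW13}, with lighter bookkeeping. The mechanism and both theorems are due to \cite{DHW13}, and our contribution is the proof.

\section{Problem Statement}\label{sec:problem}

The input consists of a set $I$ of $n$ bidders, a set $J$ of $k$ items, \emph{valuations} $v_{i,j}$, \emph{reserve prices} $r_j$, and \emph{maximum prices} $m_{i,j}$. All these numbers are real, except that $m_{i,j} = \infty$ is allowed. One of the items is a \emph{dummy item} $j_0$, with $r_{j_0} = 0$ and with $v_{i,j_0} = 0$ and $m_{i,j_0} = \infty$ for all $i$. At price $x$, item $j$ gives bidder $i$ the utility
\[
u_{i,j}(x) = \begin{cases} v_{i,j} - x & \text{if } x < m_{i,j},\\ -\infty & \text{otherwise.} \end{cases}
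\]
This is a non-increasing function of $x$.

A \emph{price vector} is a vector $p = (p_j)_{j \in J}$ with $p \ge 0$ and $p_{j_0} = 0$. Vectors are compared componentwise. A \emph{matching} is a set $\mu \subseteq I \times J$ in which every bidder and every non-dummy item occurs at most once. If $(i,j) \in \mu$, then $i$ \emph{holds} $j$ and we write $j = \mu(i)$. A bidder who holds no item, not even the dummy, is \emph{free}. An \emph{outcome} $(\mu,p)$ consists of a matching without free bidders and a price vector.

An outcome is \emph{feasible} if $u_{i,j}(p_j) \ge 0$ and $p_j \ge r_j$ for all $(i,j) \in \mu$. It is \emph{envy free} if moreover $u_{i,j}(p_j) \ge u_{i,\ell}(p_\ell)$ for all $(i,j) \in \mu$ and all $\ell \in J$. An envy free outcome is \emph{bidder optimal} if no envy free outcome gives any bidder a higher utility.

\section{Preliminaries}\label{sec:prelim}

For a price vector $p$ let $u_i(p) = \max_j u_{i,j}(p_j)$. The dummy item guarantees $u_i(p) \ge 0$. The items attaining this maximum are the \emph{first choices} of bidder $i$, and they form the set $F_p(i)$. For $T \subseteq I$ we put $F_p(T) = \bigcup_{i \in T} F_p(i)$. A first choice $j$ is \emph{feasible} if $p_j \ge r_j$. We write $\tilde F_p$ for the set of pairs $(i,j)$ such that $j$ is a feasible first choice of $i$. The following fact restates the definitions.

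\begin{fact}\label{fact:ef}
An outcome $(\mu,p)$ is envy free if and only if $\mu \subseteq \tilde F_p$. In this case bidder $i$ has utility $u_i(p)$.
\end{fact}

Let $\mu \subseteq \tilde F_p$ be a matching and let $i_0$ be a free bidder. An item is \emph{available} if it is the dummy or has no holder. A \emph{maximal alternating tree} rooted at $i_0$, with bidder set $T$ and item set $S$, is grown from $T = \{i_0\}$ and $S = \emptyset$ as follows. As long as some $i \in T$ has a feasible first choice $j \notin S$, add $j$ to $S$ as a child of $i$. Unless $j$ is available, also add its holder to $T$ as the child of $j$. The final sets $T$ and $S$ do not depend on the order of these steps, and $S = \{ j \in F_p(T) : p_j \ge r_j \}$.

If $S$ contains an available item, then we can \emph{augment} $\mu$: every bidder on the path from $i_0$ to this item takes the next item on the path. The result is a matching in $\tilde F_p$ with one more pair. Otherwise we call the tree \emph{blocked}. In a blocked tree every item joins its parent to a new bidder, namely its holder. Regarding the item as an edge between these two bidders gives the next fact.

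\begin{fact}\label{fact:tree}
If the tree is blocked, then $j_0 \notin F_p(T)$, and $S$ is the edge set of a tree with vertex set $T$ in which every edge is a first choice of both its endpoints.
\end{fact}

We call this tree the \emph{tree of bidders}.

\begin{example}
Bidder $1$ is free, bidder $2$ holds item $a$, and bidder $3$ holds item $b$. The first choices are $F_p(1) = \{a,c\}$, $F_p(2) = \{a,b\}$, and $F_p(3) = \{b\}$, where $p_c < r_c$. The tree rooted at bidder $1$ is blocked, with $S = \{a,b\}$ and $F_p(T) = \{a,b,c\}$. The tree of bidders is the path with edges $a = \{1,2\}$ and $b = \{2,3\}$.
\end{example}

\section{Mechanism}\label{sec:mechanism}

The mechanism of \cite{DHW13} serves one free bidder at a time. While his tree is blocked, it raises the prices of all items in $F_p(T)$ by the same amount. Each raise ends when a new item becomes a first choice, a reserve price is reached, or a maximum price is reached. A minimum over the empty set is $\infty$.\footnote{Line~5 agrees with the verbal description in \cite{DHW13} and with the implementation analyzed there. The pseudocode printed there is slightly different. Appendix~\ref{app:step} shows that this does not affect the output.}

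\begin{quote}
\textbf{Modified Hungarian Method.}
\small
\begin{tabbing}
00\quad\=\quad\=\quad\=\kill
\textbf{input:} valuations $v_{i,j}$, reserve prices $r_j$, maximum prices $m_{i,j}$\\
\textbf{output:} an outcome $(\mu,p)$\\[4pt]
1 \> $p := 0$ and $\mu := \emptyset$\\
2 \> \textbf{while} some bidder $i_0$ is free \textbf{do}\\
3 \>\> \textbf{while} the maximal alternating tree rooted at $i_0$ is blocked \textbf{do}\\
4 \>\>\> let $T$ be its bidders and $S$ its items\\
5 \>\>\> $\dout := \min\{u_i(p) - u_{i,j}(p_j) : i \in T,\ j \notin F_p(T)\}$\\
6 \>\>\> $\dres := \min\{r_j - p_j : j \in F_p(T) \setminus S\}$\\
7 \>\>\> $\dmax := \min\{m_{i,j} - p_j : i \in T,\ j \in F_p(i)\}$\\
8 \>\>\> add $\delta := \min(\dout,\dres,\dmax)$ to $p_j$ for all $j \in F_p(T)$\\
9 \>\>\> $\mu := \mu \cap \tilde F_p$\\
10 \>\> augment $\mu$ along the tree\\
11 \> \textbf{return} $(\mu,p)$
\end{tabbing}
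\end{quote}

An \emph{update} is one execution of lines 4--9. All terms in lines 5--7 are positive, and $\dout$ is finite because $j_0 \notin F_p(T)$. Hence $0 < \delta < \infty$. Each of the three minima contributes one inequality.

\begin{fact}\label{fact:update}
If an update changes the prices from $p$ to $q$, then
\begin{align}
u_{i,j}(q_j) &\le u_i(p) - \delta && \text{for all } i \in T \text{ and } j \in J, \tag{out}\label{eq:out}\\
q_j &\le r_j && \text{for all } j \in F_p(T) \setminus S, \tag{res}\label{eq:res}\\
q_j &\le m_{i,j} && \text{for all } i \in T \text{ and } j \in F_p(i). \tag{max}\label{eq:max}
\end{align}
\end{fact}

Indeed, \eqref{eq:out} holds for $j \in F_p(T)$ because the price of $j$ rises by $\delta$, and for all other $j$ because $\delta \le \dout$. The other two inequalities say that $\delta \le \dres$ and $\delta \le \dmax$.

\section{Feasibility and Envy Freeness}\label{sec:ef}

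\begin{theorem}[\cite{DHW13}]\label{thm:ef}
On every input the Modified Hungarian Method stops and returns a feasible and envy free outcome. A suitable implementation uses $O(n \cdot k^3)$ arithmetic and other elementary operations.
\end{theorem}

\begin{proof}
The price of the dummy item is never raised, and $\mu \subseteq \tilde F_p$ after every update and every augmentation. So if the method stops, its outcome is envy free by Fact~\ref{fact:ef}.

\emph{Termination.} Call an update \emph{special} if $\delta = \dres$ or $\delta = \dmax$, and \emph{ordinary} otherwise. A special update lifts some price $p_j$ to $r_j$ or to some $m_{i,j}$. Prices never fall, so there are at most $(n+1)k$ special updates.

Consider an update from $p$ to $q$. A first choice $j$ of a bidder $i \in T$ remains a first choice unless $q_j = m_{i,j}$, since otherwise $u_{i,j}(q_j) = u_i(p) - \delta$, which is best possible by \eqref{eq:out}. A bidder outside $T$ keeps the item he holds, since that item is not raised and no other item gets cheaper. Hence line~9 deletes a pair $(i,j)$ only when $p_j$ rises to $m_{i,j}$. This happens at most once per pair, so there are at most $n + nk$ augmentations.

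Cutting the run after every special update and every augmentation yields $O(nk)$ \emph{phases}. An ordinary update preserves $\mu$ and all first choices of the bidders in $T$, so the new tree can be grown from the old one. It also adds to $F_p(T)$ an item that attains $\dout$. So a phase contains at most $k$ ordinary updates, and the method stops.

\emph{Running time.} It suffices to implement a phase in time $O(k^2)$. Note that $|T| \le k$. We store $u_i(p)$ for each $i \in T$. For each item $j$ we store the least term $d_j$ that $j$ contributes to lines 5--7, so that $\delta = \min_j d_j$. Each of the following events occurs at most $k$ times per phase and takes time $O(k)$.
\begin{itemize}
\item[(a)] A bidder joins $T$. We compute his utility and his first choices, and take his terms into account in all $d_j$.
\item[(b)] An item $j$ joins $F_p(T)$. We scan $T$ to recompute $d_j$, and attach $j$ to the tree if $p_j \ge r_j$.
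\item[(c)] An ordinary update is made. We raise the prices and subtract $\delta$ from all stored $u_i(p)$ and $d_j$. This is correct because no item already in $F_p(T)$ reaches its reserve price, or starts or ceases to be a first choice of a bidder in $T$. The items that now have $d_j = 0$ join $F_p(T)$.
\end{itemize}
The special update or augmentation that ends the phase changes $O(k)$ prices and pairs, and takes time $O(k)$.
\end{proof}

\section{Bidder Optimality}\label{sec:bo}

\begin{theorem}[\cite{DHW13}]\label{thm:main}
On every input the outcome returned by the Modified Hungarian Method is bidder optimal.
\end{theorem}

The returned outcome $(\mu,p)$ is envy free by Theorem~\ref{thm:ef}. If $(\mu',p')$ is any envy free outcome, then Lemma~\ref{lem:main} below gives $p \le p'$, and so $u_i(p) \ge u_i(p')$ for all bidders $i$. By Fact~\ref{fact:ef} this is the theorem.

\begin{lemma}\label{lem:main}
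If $(\mu',p')$ is envy free, then $p \le p'$ throughout the run.
\end{lemma}

\begin{proof}
Initially $p = 0 \le p'$. Consider an update from $p \le p'$ to $q$, and call an item $j$ \emph{overpriced} if $q_j > p'_j$. An overpriced item has just been raised, so it lies in $F_p(T)$. It therefore suffices to show that the set
\[
B = \{ i \in T : F_p(i) \text{ contains an overpriced item} \}
\]
is empty.

Let $i \in B$, let $j \in F_p(i)$ be overpriced, and let $\ell = \mu'(i)$. Since $(\mu',p')$ is envy free,
\[
u_{i,\ell}(p'_\ell) \;\ge\; u_{i,j}(p'_j) \;\overset{\text{\eqref{eq:max}}}{=}\; v_{i,j} - p'_j \;>\; v_{i,j} - q_j \;=\; u_i(p) - \delta \;\overset{\text{\eqref{eq:out}}}{\ge}\; u_{i,\ell}(q_\ell).
\]
Thus $p'_\ell < q_\ell$, so $\ell$ is overpriced too. As $r_\ell \le p'_\ell < q_\ell$, inequality \eqref{eq:res} shows that $\ell \in S$. By Fact~\ref{fact:tree}, $\ell$ is an edge of the tree of bidders and a first choice of both its endpoints, so both endpoints lie in $B$.

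Hence $\mu'$ gives each bidder in $B$ a different edge of the forest that the tree of bidders induces on $B$. A non-empty forest has fewer edges than vertices, so $B = \emptyset$.
\end{proof}

\appendix

\section{The Printed Step Size}\label{app:step}

The pseudocode in \cite{DHW13} defines $\dout$ as the minimum of $u_i(p) + p_j - v_{i,j}$ over all $i \in T$ and $j \notin F_p(i)$. Pairs with $p_j \ge m_{i,j}$ must be left out of this minimum, since they could make the step zero or negative. In our line~5 they contribute $\infty$.

The remaining pairs that line~5 does not include have $j \in F_p(T) \setminus F_p(i)$. Their terms are positive. While the prices in $F_p(T)$ rise by less than our $\delta$, each such term stays constant until its pair drops out, and the first choices of $T$, the tree, and the matching do not change. These terms therefore only cut one of our updates into finitely many shorter ones. The output is the same, so Theorem~\ref{thm:main} holds for this reading as well. The running time bound refers, here as in the implementation in \cite{DHW13}, to the uncut updates.

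\end{document}
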